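\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CEV}{\mathit{CEV}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\vto}{\stackrel{v}{\to}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title{Conditional and Classical Extreme Value Models:\\ A Short Proof of Their Relationship}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\cite{DJ17} showed that two conditional extreme value models with the same normalization determine a classical bivariate extreme value model, and that the converse holds for asymptotically dependent components with non-positive extreme value indices. We give a short proof directly from the definitions. One implication comes from writing a test function as a sum of two terms. The other comes from the fact that the exceedance events of a random variable are nested, and needs neither marginal standardization nor homogeneity of the limit measure. We also show that a supplementary claim about mass on the lower boundary is valid exactly when both indices are non-positive. Finally, we replace the two counterexamples that delimit the result by much shorter ones.
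\end{abstract}

\section{Introduction}
\subsection{Motivation and Overview}

There are two common ways to model the extremes of a random vector $(X,Y)$. Classical multivariate extreme value theory (MEVT) assumes a limit on the region where $X$ or $Y$ is large. The conditional extreme value model (CEVM) of \cite{HR07}, which grew out of \cite{HT04}, assumes a limit only where $Y$ is large. The first region is the union of two regions of the second kind, so it is natural to compare the classical model with the pair of conditional models for $(X,Y)$ and $(Y,X)$.

\cite{DR11}, Theorem 2.1, asserted that such a pair always yields a classical model. \cite{DJ17} showed by examples that neither description implies the other in general. Their main positive result, Proposition 4.1, gives conditions under which the implications do hold, and it is the subject of this note. (Their other proposition, on standardization, is independent of it and is not treated here.) \cite{RT22} restate the result and reexamine the examples on Laplace margins.

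For nonnegative vectors whose components are all divided by the same factor, the passage from conditional limits to a joint limit is well understood. It is stated in Section 2 of \cite{DR11} and treated in any dimension by \cite{Seg20}, Theorem 2. \cite{BMM25} obtain a version by partitioning according to the first component that exceeds a threshold. These results do not address general affine normalizations, nor do they derive the non-degeneracy that a CEVM requires.

The proof of Drees and Jan{\ss}en has two substantial steps, and we simplify both.
\begin{itemize}
\item To show that the conditional limits are non-degenerate, they pass to standardized margins, invoke the homogeneity of the standardized limit measure, and derive a contradiction in two cases. We exhibit a half-line carrying some but not all of the mass, using one inclusion between events. This is the elementary part of the rescaling argument behind homogeneity \citep{dHR77}, and it works on the original scale.
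\item To obtain the classical model, they characterize vague convergence by families of rectangles, match the two limits outside two exceptional sets, and check their formula on each family while tracking the endpoints of the supports. We use instead that vague convergence is a local property. This principle is classical and usually proved with a partition of unity. Here it is enough to subtract $f(x,y\wedge y_0)$ from a test function $f(x,y)$. The formulas for the limit can then be read off.
\end{itemize}
Only two general facts are used: vague limits are unique, and vague convergence implies convergence on relatively compact continuity sets \citep[Section 3.3]{Res07}.

Section \ref{sec:models} defines the models. Section \ref{sec:rel} contains the result, its proof and three examples. The first example shows that the last sentence of the original proposition (we refer to the arXiv version throughout) is false whenever one of the extreme value indices is positive. We prove that sentence in all remaining cases, and every other assertion as stated. Section \ref{sec:concl} concludes.

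\section{Extreme Value Models}\label{sec:models}

Let $\bar\R=[-\infty,\infty]$. For Radon measures on a space $O$, vague convergence $\nu_t\vto\nu$ means that $\int f\,d\nu_t\to\int f\,d\nu$ as $t\to\infty$ for all $f$ in $C_c(O)$, the set of continuous functions with compact support. Measures and test functions are extended by zero when necessary, and $\nu^\phi$ is the image of $\nu$ under a map $\phi$.

\subsection{Classical MEVT}

Given $\gamma_X\in\R$, let
\[
E_X=(p,p^*):=\{x\in\R\mid 1+\gamma_Xx>0\},\qquad \bar E_X:=(p,p^*].
\]
Thus $p=-\infty$ if and only if $\gamma_X\le0$. Put $T_X(x):=(1+\gamma_Xx)^{-1/\gamma_X}$ on $E_X$, read as $\e^{-x}$ if $\gamma_X=0$, and $T_X:=0$ on $[p^*,\infty]$. This function is continuous on $(p,\infty]$ and positive on $E_X$. Define $E_Y=(q,q^*)$, $\bar E_Y$ and $T_Y$ from $\gamma_Y$ in the same way.

For functions $a,c>0$ and $b,d$, write $X_t:=(X-b(t))/a(t)$ and $Y_t:=(Y-d(t))/c(t)$. The marginal domain of attraction conditions are
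\begin{align}
tP\{X_t>x\}&\to T_X(x),\qquad x\in E_X, \label{eq:mX}\\
tP\{Y_t>y\}&\to T_Y(y),\qquad y\in E_Y. \label{eq:mY}
\end{align}
By monotonicity they extend to all $x>p$ and $y>q$. With $\pr(x,y):=(x\vee p,y\vee q)$, the classical model requires in addition that
\begin{equation}\label{eq:MEV}
\nu_t:=tP\{\pr(X_t,Y_t)\in\cdot\}\vto\mu\quad\text{on }D:=\big([p,\infty]\times[q,\infty]\big)\setminus\{(p,q)\}.
\end{equation}

Under \eqref{eq:mX}--\eqref{eq:MEV},
\begin{equation}\label{eq:marg}
\mu\big((x,\infty]\times[q,\infty]\big)=T_X(x),\qquad
\mu\big([p,\infty]\times(y,\infty]\big)=T_Y(y)\qquad(x>p,\ y>q).
\end{equation}
Indeed, these strips are relatively compact, all but countably many are continuity sets, and both sides are right-continuous. Hence $\mu$ has no mass where $x\ge p^*$ or $y\ge q^*$, and the usual side conditions (non-degenerate margins, no mass on the lines through $+\infty$) hold automatically. Since $T_X$ and $T_Y$ are continuous, \eqref{eq:marg} also shows that the quadrants below are continuity sets, so that
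\begin{equation}\label{eq:R}
R(x,y):=\mu\big((x,\infty]\times(y,\infty]\big)=\lim_{t\to\infty}tP\{X_t>x,\,Y_t>y\}\qquad(x>p,\ y>q).
\end{equation}

\subsection{Conditional Extreme Value Models}

We use the formulation of \cite{DJ17}, which refines that of \cite{RZ14}. Their conditions (i), (ii) and (ii*) are called (C1), (C2) and (C2*) here.

\begin{definition}
Let $\alpha>0$ and $\beta$ be functions. We write $(X,Y)\in\CEV(\alpha,\beta,c,d,\gamma_Y,\mu_{X,Y>})$ if \eqref{eq:mY} holds,
\begin{equation}\label{eq:CEV}
tP\Big\{\Big(\frac{X-\beta(t)}{\alpha(t)},Y_t\Big)\in\cdot\Big\}\vto\mu_{X,Y>}\quad\text{on }\bar\R\times\bar E_Y,
\end{equation}
and
\begin{itemize}
\item[(C1)] for no $y\in E_Y$ is $\mu_{X,Y>}(\cdot\times(y,\infty])$ concentrated at a single point of $\bar\R$;
\item[(C2)] $\mu_{X,Y>}(\{\infty\}\times\bar E_Y)=0$.
\end{itemize}
We write $\CEV^*$ for $\CEV$ if, moreover,
\begin{itemize}
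\item[(C2*)] $\mu_{X,Y>}(\{-\infty,\infty\}\times E_Y)=0$.
\end{itemize}
\end{definition}

The space in \eqref{eq:CEV} may be replaced by $\bar\R\times(q,\infty]$. This is because $tP\{Y_t>q^*\}\to0$, and a test function $f$ on the smaller space extends to the larger one as $f(x,y\wedge q^*)$. We use the larger space from now on.

\section{Relationship between the models}\label{sec:rel}

The following is Proposition 4.1 of \cite{DJ17}, with its last sentence corrected.

\begin{proposition}\label{prop:main}
Let $S(x,y):=(y,x)$.
\begin{enumerate}
\item[(i)] Assume \eqref{eq:mX}--\eqref{eq:MEV} with $\gamma_X,\gamma_Y\le0$, and assume asymptotic dependence, that is, $\mu(\bar E_X\times\bar E_Y)>0$. Then
\begin{equation}\label{eq:pair}
(X,Y)\in\CEV(a,b,c,d,\gamma_Y,\mu_{X,Y>}),\qquad
(Y,X)\in\CEV(c,d,a,b,\gamma_X,\mu_{Y,X>}),
\end{equation}
where $\mu_{X,Y>}$ is the restriction of $\mu$ to $\bar\R\times\bar E_Y$ and $\mu_{Y,X>}$ is the restriction of $\mu^S$ to $\bar\R\times\bar E_X$. Both models satisfy (C2*) if $\mu(\{-\infty\}\times\R)=0=\mu(\R\times\{-\infty\})$.

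\item[(ii)] Assume \eqref{eq:pair}, with arbitrary $\gamma_X,\gamma_Y\in\R$. Then the classical model \eqref{eq:mX}--\eqref{eq:MEV} holds with the non-degenerate limit
\begin{equation}\label{eq:mu}
\mu=\mu_{X,Y>}^{\pr}\big(\cdot\cap([p,p^*]\times\bar E_Y)\big)+(\mu_{Y,X>}^S)^{\pr}\big(\cdot\cap(\bar E_X\times\{q\})\big),
\end{equation}
and
\begin{align}
\mu([p,x]\times(y,\infty])&=\mu_{X,Y>}([-\infty,x]\times(y,\infty]),&&x\ge p,\ y>q,\label{eq:rect1}\\
\mu((x,\infty]\times[q,y])&=\mu_{Y,X>}([-\infty,y]\times(x,\infty]),&&x>p,\ y\ge q.\label{eq:rect2}
\end{align}
If both models satisfy (C2*), then $\mu(\{p\}\times[q,\infty])=0$ provided $\gamma_X\le0$, and $\mu([p,\infty]\times\{q\})=0$ provided $\gamma_Y\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The space $D$ is the union of its open subsets $U:=[p,\infty]\times(q,\infty]$ and $V:=(p,\infty]\times[q,\infty]$.

\medskip\noindent
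{\bf Proof of (i):} By symmetry it suffices to treat $(X,Y)$. As $p=-\infty$, the restriction of \eqref{eq:MEV} to $U$ is \eqref{eq:CEV} with $(\alpha,\beta)=(a,b)$. Condition (C2), and with it the claim about (C2*), follows from \eqref{eq:marg}. It remains to check (C1).

By asymptotic dependence, $R(x_0,y_0)>0$ for some $x_0\in E_X$ and $y_0\in E_Y$. Given $y\in E_Y$, choose $x\in E_X$ with $T_X(x)<T_Y(y)$, and then $s>0$ so large that
\[
T_X(x_0)/s<T_X(x)\qquad\text{and}\qquad T_Y(y_0)/s<T_Y(y).
\]
By \eqref{eq:mX}, the event $\{X_{st}>x_0\}$ has smaller probability than $\{X_t>x\}$ for large $t$. Both events are of the form $\{X>u\}$, so the first is contained in the second. Likewise $\{Y_{st}>y_0\}\subset\{Y_t>y\}$ for large $t$. Intersecting these inclusions and using \eqref{eq:R} and \eqref{eq:marg}, we get
\[
0<R(x_0,y_0)/s\le R(x,y)\le T_X(x)<T_Y(y)=\mu\big(\bar\R\times(y,\infty]\big).
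\]
So $\mu(\cdot\times(y,\infty])$ gives positive mass both to $(x,\infty]$ and to its complement, which proves (C1).

\medskip\noindent
{\bf Proof of (ii):} Conditions \eqref{eq:mX} and \eqref{eq:mY} are part of \eqref{eq:pair}. If $f\in C_c(U)$, then $f\circ\pr$ is a test function for \eqref{eq:CEV}. This and the symmetric observation give
\[
\nu_t\vto\lambda_U:=\mu_{X,Y>}^{\pr}\ \text{ on }U,\qquad
\nu_t\vto\lambda_V:=(\mu_{Y,X>}^S)^{\pr}\ \text{ on }V.
\]
Vague limits are unique, so $\lambda_U=\lambda_V$ on $U\cap V$. Therefore $\mu:=\lambda_U+\lambda_V(\cdot\setminus U)$ is a Radon measure on $D$ which equals $\lambda_U$ on $U$ and $\lambda_V$ on $V$.

Any $f\in C_c(D)$ vanishes on $[p,x_0]\times[q,y_0]$ for some $x_0>p$ and $y_0>q$. Put $g(x,y):=f(x,y\wedge y_0)$. Then $g$ vanishes for $x\le x_0$ and $f-g$ vanishes for $y\le y_0$. Hence $g\in C_c(V)$, $f-g\in C_c(U)$, and
\[
\int f\,d\nu_t\to\int(f-g)\,d\lambda_U+\int g\,d\lambda_V=\int f\,d\mu .
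\]
This proves \eqref{eq:MEV}.

By \eqref{eq:marg}, $\mu$ is non-degenerate and has no mass where $x\ge p^*$ or $y\ge q^*$, so its definition agrees with \eqref{eq:mu}. Formulas \eqref{eq:rect1} and \eqref{eq:rect2} are instances of $\mu=\lambda_U$ on $U$ and $\mu=\lambda_V$ on $V$. In the same way,
\begin{equation}\label{eq:bdry}
\mu(\{p\}\times[q,\infty])=\mu(\{p\}\times E_Y)=\mu_{X,Y>}([-\infty,p]\times E_Y).
\end{equation}
If $\gamma_X\le0$, then $p=-\infty$ and this vanishes under (C2*). The other boundary line is symmetric.
\end{proof}

\begin{remark}
The proof of (i) shows slightly more. The CEVM for $(X,Y)$ needs only $\gamma_X\le0$, with $\gamma_Y$ arbitrary, because truncating $Y_t$ at $q$ has no effect on $U$. For this normalization, asymptotic dependence is also necessary: without it, the restriction of $\mu$ to $U$ lives on the line $x=-\infty$, and (C1) fails.
\end{remark}

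In the original statement, the last sentence of (ii) has no restriction on the indices. Formula \eqref{eq:bdry}, which holds for all indices, shows why one is needed: if $p$ is finite, (C2*) does not exclude mass on $(-\infty,p]\times E_Y$. The next example, together with its mirror image, refutes the unrestricted sentence for every pair of indices with $\max(\gamma_X,\gamma_Y)>0$.

\begin{example}\label{ex:bdry}
Let $\gamma_X>0$ and $\gamma_Y\in\R$. Put $h_X(z):=(z^{\gamma_X}-1)/\gamma_X$, so that $h_X(0)=p$. Define $h_Y$ analogously, with $h_Y=\log$ if $\gamma_Y=0$. Let $Z$ be standard Pareto, that is, $P\{Z>z\}=1/z$ for $z\ge1$, and let $B$ be independent of $Z$ and uniform on $\{0,1\}$. Set
\[
X:=h_X(2BZ),\qquad Y:=h_Y(Z).
\]
With $a(t)=t^{\gamma_X}$, $b=h_X$, $c(t)=t^{\gamma_Y}$ and $d=h_Y$,
\[
(X_t,Y_t)=\big(h_X(2BZ/t),\,h_Y(Z/t)\big).
\]
The measure $tP\{Z/t\in\cdot\}$ has density $z^{-2}$ on $(1/t,\infty)$. Hence \eqref{eq:mX}, \eqref{eq:mY} and both conditional convergences hold. The limit $\mu_{X,Y>}$ is the sum of the images of $\frac12z^{-2}dz$, $z>0$, under
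\[
z\mapsto(h_X(2z),h_Y(z))\qquad\text{and}\qquad z\mapsto(p,h_Y(z)),
\]
and $\mu_{Y,X>}^S$ is the first of these images. Both coordinates of the first map are strictly increasing, which gives (C1) for both models. Both limits live on $\R^2$, which gives (C2) and (C2*). Nevertheless $\mu(\{p\}\times(0,\infty])=1/2$ by \eqref{eq:rect1}. \qed
\end{example}

Example 4.2 of \cite{DJ17} shows that (i) does not extend to positive indices. We keep their mixture but replace its oscillating part with an exponential, a device from their Example 3.4 which goes back to \cite{RZ14}. Tightness then takes the place of their analysis of regularly varying normalizing functions.

\begin{example}\label{ex:noCEV}
With $Z$ and $B$ as above, let $Y:=Z$ and $X:=BZ-(1-B)\e^Z$. Take $a(t)=b(t)=t/2$, $c(t)=d(t)=t$ and $\gamma_X=\gamma_Y=1$. Then $\pr(X_t,Y_t)=(2BZ/t-1,Z/t-1)$, exactly as in Example \ref{ex:bdry}. So the classical model holds with asymptotic dependence.

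Suppose that $(X,Y)\in\CEV^*$ for some normalizing functions $\alpha,\beta,\tilde c,\tilde d$. Put $u:=\tilde d(t)$, which tends to $\infty$, and $P_t:=P(\cdot\mid Y>u)$. Under $P_t$, the variable $(X-\beta(t))/\alpha(t)$ then converges weakly to a non-degenerate law on $\R$.

Fix $K>1$. The events $\{X>0\}$ and $\{X<-\e^{2Ku}\}$ have $P_t$-probability $1/2$ and $1/(4K)$. By tightness there is an $M$ such that both events meet $\{|X-\beta(t)|\le M\alpha(t)\}$ for large $t$. Thus $2M\alpha(t)\ge\e^{2Ku}$. On $\{Y\le Ku\}$, which has $P_t$-probability $1-1/K$, it follows that $|X|/\alpha(t)\le2M\e^{-Ku}\to0$. As $K$ is arbitrary, $X/\alpha(t)\to0$ in $P_t$-probability. The limit law is therefore degenerate, a contradiction. \qed
\end{example}

Example 4.4 of \cite{DJ17} shows that (ii) fails if the two conditional models may use different normalizations. Their idea is that a conditional limit with two atoms can hide irregular dependence on a finer scale. We realize it by adding two coin tosses to an ordinal sum of countermonotone copulas \citep[Section 3.2.2]{Nel06}. For earlier distributions whose margins lie in a domain of attraction while the joint law does not, see \cite{Sch01}.

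\begin{example}\label{ex:noMEV}
Let $W$ be uniform on $(0,1)$, and reflect it within its dyadic block:
\[
W':=3\cdot2^{-k}-W\quad\text{if }2^{-k}\le W<2^{1-k},\qquad k\ge1.
\]
Then $W'$ is uniform too, and $W/2\le W'\le2W$. Let $B_1,B_2$ be uniform on $\{0,1\}$, with $B_1,B_2,W$ independent, and set
\[
X:=B_1-W,\qquad Y:=B_2-W'.
\]
Take $a(t)=c(t)=2/t$ and $b(t)=d(t)=1-2/t$. For $y<1$ and large $t$,
\[
\{Y_t>y\}=\{B_2=1,\ W'<2(1-y)/t\},
\]
so \eqref{eq:mY} holds with $\gamma_Y=-1$. On this event $|X-B_1|\le4(1-y)/t$, and $B_1$ is independent of $Y$. Hence $(X,Y)\in\CEV^*(1,0,c,d,-1,\mu_{X,Y>})$, where $\mu_{X,Y>}$ is the product of the law of $B_1$ and Lebesgue measure on $(-\infty,1]$. The same argument applies to $(Y,X)$.

However, with $u:=2/t\le1$,
\[
tP\{X_t>0,\,Y_t>0\}=\frac{P\{W<u,\,W'<u\}}{2u}=
\begin{cases}1/2,&u=2^{-k},\\ 1/3,&u=\frac32\cdot2^{-k},\end{cases}
\]
so the limit in \eqref{eq:R} does not exist. Any other normalization satisfying \eqref{eq:mX} and \eqref{eq:mY} changes $\{X_t>0\}$ and $\{Y_t>0\}$ only by events of probability $o(1/t)$, since exceedance events are nested. Thus $(X,Y)$ follows no classical model. \qed
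\end{example}

\section{Conclusion}\label{sec:concl}

Under a common normalization and after truncation at the lower endpoints, the two conditional convergences are the restrictions of the classical convergence to two open sets that cover its state space. Extreme value theory enters only through the marginal conditions, which carry joint tail mass from one pair of thresholds to every other and so give non-degeneracy.

The examples mark the limits of this picture. For a positive index, truncation can put mass on a finite boundary line (Example \ref{ex:bdry}) or discard a part of the distribution that a CEVM must describe (Example \ref{ex:noCEV}). With different normalizations, the two conditional models concern different families of measures, and their limits need not fit together (Example \ref{ex:noMEV}).

\end{document}
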